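\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,palatino,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On Thin Perfect Matchings without Tree Cut Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haqi and Oveis Gharan [HO26] proved that for every fractional perfect matching
$x$ on $2n$ vertices there is a perfect matching $M$, which may use pairs
outside the support of $x$, with
\[
|M\cap\delta(S)|\le O(\log n\log\log n)\cdot x(\delta(S))
\]
for every cut. Their proof rests on the tree cut sparsifiers of R\"acke and Shah.

We give a short elementary proof, for bipartite and non-bipartite graphs, with
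the better bound $O(\log n)$. An induction on the number of vertices reduces the
problem, at the cost of a factor $4$, to graphs in which every cut has weight at
least $1/10$. Independent sampling handles such graphs. The only outside tools
are Menger's theorem, the Chernoff bound and Karger's count of small cuts.
\end{abstract}

\section{Introduction}

Let $x$ assign nonnegative weights to the pairs of a vertex set $V$, and let
$\delta(S)$ be the set of pairs with exactly one end in $S$. A set $F$ of pairs
is \emph{$\alpha$-thin} with respect to $x$ if
\[
|F\cap\delta(S)|\le\alpha\cdot x(\delta(S))\qquad\forall S\subseteq V.
\]
Thinness has mostly been studied for spanning trees \cite{AGM17,AO15,Ope26}.
Anari, Charikar and Ramakrishnan \cite{ACR23} asked for thin perfect matchings
when $x$ is a \emph{fractional perfect matching}, that is, a convex combination
of perfect matchings. They obtained $\alpha=O(n^2)$ in bipartite graphs and
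conjectured that a constant is possible. What makes matchings different from
trees is that $x$ may have many cuts of arbitrarily small weight.

Haqi and Oveis Gharan \cite{HO26} showed that $\alpha=\Omega(n)$ can be necessary
if the matching must lie in the support of $x$. Their main theorem
\cite[Theorem~1.4]{HO26} says that $\alpha=O(\log n\log\log n)$ is achievable
once this restriction is dropped. They approximate all cuts of $x$ by a single
tree and match greedily along it. The greedy step is easy, and the difficulty
lies in the existence of the tree, a theorem of R\"acke and Shah \cite{RS14}.
We know of no other proof of a polylogarithmic bound.

\subsection{Our Contribution}

We prove the following strengthening of their theorem directly.

\begin{theorem}[Relaxed thin matching]\label{thm:main}
Let $x$ be a fractional perfect matching of a graph $G=(V,E)$ with $|V|=2n$.
There is a perfect matching $M\subseteq\binom V2$ such that
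\[
|M\cap\delta(S)|\le 8\lceil 640\ln(2n)\rceil\cdot x(\delta(S))
\qquad\forall S\subseteq V.
\]
If $G$ is bipartite with sides $L$ and $R$, then $M$ can be chosen in $L\times R$.
\end{theorem}

The proof also gives a randomized polynomial time algorithm with this guarantee
(Remark~\ref{rem:time}). The polynomial time bound in \cite{HO26} is
$O(\log^{3/2}n\log\log n)$.

\paragraph{Discussion.}
We have not optimized the constants. The logarithm enters only when we sample a
well-connected graph. In the non-bipartite problem a thin spanning tree can
replace the sample, and then the strong thin tree conjecture, whose proof was
recently announced \cite{Ope26}, gives $O(1)$-thin matchings
(Remark~\ref{rem:tree}). Theorem~\ref{thm:main} does not depend on this. We do
not obtain a constant in the bipartite problem.

\subsection{Proof Overview}

Take an inclusion-minimal nonempty set $Q$ with $x(\delta(Q))<3/5$. The plan is
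to match $Q$ internally, delete it, and recurse. To delete $Q$, we pair up the
vertices that lose their partners in each of the matchings that make up $x$.
The new pairs have total weight below $3/10$. By minimality, every cut through
$Q$ has weight above $3/10$ inside $Q$, and that weight disappears. Hence no cut
gets heavier.

We also have to pay for the matching of $Q$. A cut with weight at least $2/5$
inside $Q$ has a quarter of that weight to spare. The other cuts of $Q$, which we
call \emph{light}, may have almost nothing to spare, so we do not cross them at
all. The key point is that this is possible: the light cuts chop $Q$ into pieces
that each have boundary less than $1$. Such a piece is well connected and can be
matched within itself. We sample $O(\log n)$ copies of its edges and pair up its
vertices along edge-disjoint paths of the sample.

\subsection{Applications to the Metric Distortion Problem}

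In metric matching, $n$ agents and $n$ items lie in an unknown metric space, and
a mechanism sees only how each agent ranks the items by distance. Its
\emph{distortion} is the worst-case ratio between the expected cost of its
matching and the optimal cost. By \cite[Proposition~3]{ACR23}, if bipartite
fractional perfect matchings always admit $\alpha$-thin perfect matchings, then
every mechanism can be derandomized at the cost of a factor $O(\alpha\log n)$.
Theorem~\ref{thm:main} therefore removes a factor $\log\log n$ from the
corresponding corollary in \cite{HO26}.

\begin{corollary}
If some randomized mechanism has distortion $D$, then some deterministic
mechanism has distortion $O(D\log^2 n)$.
\end{corollary}

\subsection{Acknowledgments}

Several ingredients come from earlier work. The sampling step is Karger's
\cite{Kar99} and was applied to thin trees in \cite{AGM17}. Haqi and Oveis Gharan
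\cite{HO26} already observed that it yields $O(\log n)$-thin matchings when $x$
is $\Omega(1)$-edge-connected, and we borrow their notion of discrepancy. Passing
to a minimal set with small boundary is a classical device, used for instance by
Lau to pack Steiner forests \cite{Lau05}. Our way of deleting a set is a form of
splitting off \cite{Mad78}. Counting arguments which show that small cuts do not
cross are standard; see \cite{KOY26} for a recent one. Lemma~\ref{lem:pair} is a
textbook fact about flows and $T$-joins. What we add is the decomposition in
Section~\ref{sec:dec}.

\section{Preliminaries}

We treat both cases together. A pair of distinct vertices is \emph{allowed} if it
joins $L$ to $R$ in the bipartite case; in the general case every pair is
allowed. From now on a matching is any set of disjoint allowed pairs, and $G$
plays no further role. Weight vectors are extended by zero to all pairs. For
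disjoint sets $X,Y$ we write $x(X,Y)$ for the weight between them. A set $T$
\emph{splits} $X$ if $X\cap T$ and $X\setminus T$ are both nonempty.

If $P_1,\dots,P_k$ partition a set $X$, then
\begin{equation}\label{eq:pieces}
\sum_i x(\delta(P_i))=x(\delta(X))+2\sum_{i<j}x(P_i,P_j).
\end{equation}

\begin{definition}[Discrepancy]
Put $\Delta(S)=\bigl||S\cap L|-|S\cap R|\bigr|$ in the bipartite case and
$\Delta(S)=|S|\bmod 2$ in the general case. Call $S$ \emph{balanced} if
$\Delta(S)=0$, or equivalently if $S$ has a perfect matching.
\end{definition}

If $A$ is balanced and $S\subseteq A$, then $\Delta(S)=\Delta(A\setminus S)$.
Every perfect matching of $V$ has at least $\Delta(S)$ pairs in $\delta(S)$, so
every fractional perfect matching satisfies
\begin{equation}\label{eq:disc}
x(\delta(S))\ge\Delta(S).
\end{equation}
In particular, a set with $x(\delta(S))<1$ is balanced.

\begin{theorem}[Cut counting \cite{KS96}]\label{thm:count}
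If every cut of a weighted graph on at most $N$ vertices has weight at least
$\lambda>0$, then for each integer $k\ge1$ at most $N^{2k}$ cuts have weight at
most $k\lambda$.
\end{theorem}

We use the Chernoff bound in this form: a sum of independent $\{0,1\}$-variables
with mean $\mu$ falls outside $[\mu/2,2\mu]$ with probability at most
$2e^{-\mu/8}$.

\section{Decomposition into Well-Connected Parts}\label{sec:dec}

This section removes the small cuts.

\begin{theorem}[Decomposition]\label{thm:dec}
Let $x$ be a fractional perfect matching of $V$. There are a partition
$\mathcal A$ of $V$ into balanced sets and, for each $A\in\mathcal A$, weights
$w_A\colon\binom A2\to[0,1]$ such that
\begin{align}
w_A(\delta(S))&\ge\max\{1/10,\ \Delta(S)/2\}
 &&\forall A\in\mathcal A,\ \ \emptyset\ne S\subsetneq A,\label{eq:lower}\\
\sum_{A\in\mathcal A}w_A(\delta(T))&\le 4\,x(\delta(T))
 &&\forall T\subseteq V.\label{eq:upper}
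\end{align}
\end{theorem}

Suppose $V\neq\emptyset$ and abbreviate $d(S)=x(\delta(S))$. Fix an
inclusion-minimal nonempty set $Q\subseteq V$ with $d(Q)<3/5$. One exists because
$d(V)=0$. The set $Q$ is balanced by \eqref{eq:disc}, and
\begin{equation}\label{eq:min}
d(S)\ge 3/5\qquad\text{whenever }\emptyset\ne S\subsetneq Q.
\end{equation}

\begin{definition}[Light sets and atoms]
For $S\subseteq Q$ put $c(S)=x(S,Q\setminus S)$. A nonempty set $S\subsetneq Q$ is
\emph{light} if $c(S)<2/5$. Two vertices of $Q$ lie in the same \emph{atom} if no
light set contains exactly one of them.
\end{definition}

\begin{lemma}[Atoms have small boundary]\label{lem:atom}
Every atom $A$ satisfies $d(A)<1$.
\end{lemma}

\begin{proof}
Fix $v\in A$, and let $S_1,\dots,S_m$ be the maximal sets among the light sets
that avoid $v$. The complement in $Q$ of a light set is light, so
$S_1\cup\dots\cup S_m=Q\setminus A$.

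The $S_i$ are pairwise disjoint. Indeed, if two of them intersect, they cut $Q$
into four nonempty pieces, since neither contains the other and both avoid $v$.
Then \eqref{eq:min} and \eqref{eq:pieces} give the contradiction
\[
4\cdot\tfrac35\le d(Q)+2c(S_i)+2c(S_j)<\tfrac{11}5.
\]
Each $S_i$ sends weight $d(S_i)-c(S_i)>1/5$ to $V\setminus Q$. As $d(Q)<3/5$, it
follows that $m\le2$. Now apply \eqref{eq:pieces} to the partition
$A,S_1,\dots,S_m$ of $Q$:
\[
d(A)\le d(Q)+\sum_{i=1}^m\bigl(2c(S_i)-d(S_i)\bigr)<\tfrac35+\tfrac m5\le1.
\qedhere
\]
\end{proof}

\begin{lemma}[Deleting $Q$]\label{lem:delete}
There is a fractional perfect matching $x'$ of $V\setminus Q$ such that, for
every $T\subseteq V$,
\begin{itemize}
\item[(a)] $x'(\delta(T))\le d(T)$, and
\item[(b)] $x'(\delta(T))\le d(T)-\frac14c(T\cap Q)$ if $T$ splits an atom.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x$ as a convex combination of perfect matchings. In each of them, delete
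the pairs that meet $Q$. The vertices of $V\setminus Q$ left without a partner
form a balanced set, because $V\setminus Q$ is balanced. Match them to one
another arbitrarily. Let $x'$ be the same convex combination of the resulting
perfect matchings of $V\setminus Q$.

Put $X=T\setminus Q$ and $Y=V\setminus(T\cup Q)$. A new pair in $\delta(T)$ has one
end in $X$ and one in $Y$, and both ends used to be matched into $Q$. Hence
\begin{equation}\label{eq:new}
x'(\delta(T))\le x(X,Y)+\min\{x(X,Q),\,x(Y,Q)\}.
\end{equation}
If $T$ does not split $Q$, then $d(T)$ equals $x(X,Y)+x(X,Q)$ or
$x(X,Y)+x(Y,Q)$, and (a) follows.

Suppose $T$ splits $Q$, and let $c=c(T\cap Q)$. We have $x(X,Y)\le d(T)-c$, and
the minimum in \eqref{eq:new} is at most $d(Q)/2<3/10$. So
\[
x'(\delta(T))\le d(T)-c+\tfrac3{10}.
\]
By \eqref{eq:pieces} and \eqref{eq:min},
$2c=d(Q\cap T)+d(Q\setminus T)-d(Q)>3/5$, which gives (a). If $T$ splits an atom,
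then $T\cap Q$ is not light. Thus $c\ge2/5$, so $3/10\le 3c/4$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
We use induction on $|V|$; the empty set needs no parts. Apply the induction
hypothesis to $x'$ on $V\setminus Q$. Add the atoms of $Q$ as further parts, and
for an atom $A$ let $w_A$ be the restriction of $x$ to $\binom A2$.

Each atom $A$ is balanced by Lemma~\ref{lem:atom} and \eqref{eq:disc}. For
$\emptyset\ne S\subsetneq A$, identity \eqref{eq:pieces} gives
\[
2w_A(\delta(S))=d(S)+d(A\setminus S)-d(A)>d(S)+d(A\setminus S)-1.
\]
The right side is at least $1/5$ by \eqref{eq:min}. By \eqref{eq:disc} it is also
at least $2\Delta(S)-1$, which is at least $\Delta(S)$ unless $\Delta(S)=0$. This
proves \eqref{eq:lower}.

For \eqref{eq:upper}, the parts in $V\setminus Q$ contribute at most
$4x'(\delta(T))$. The atoms contribute nothing if $T$ splits none of them, and
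at most $c(T\cap Q)$ otherwise. In both cases the total is at most $4d(T)$, by
Lemma~\ref{lem:delete}.
\end{proof}

\section{\texorpdfstring{$O(\log n)$}{O(log n)} Relaxed Thin Matching}

It remains to match each part. Put $N=2n$ and $\rho=\lceil640\ln N\rceil$. The
whole construction is summarized in Algorithm~\ref{alg:main}.

\begin{algorithm}[htb]
\caption{Relaxed Thin Matching}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} a fractional perfect matching $x$ of $V$.
\State Compute $\mathcal A$ and the weights $w_A$ of Theorem~\ref{thm:dec}.
\For{$A\in\mathcal A$}
  \State Form a multigraph $H_A$ on $A$: keep each of $\rho$ copies of each pair
         $e$ independently with probability $w_A(e)$.
  \State Obtain a perfect matching $M_A$ of $A$ from $H_A$ by
         Lemma~\ref{lem:pair}; fail if its hypothesis does not hold.
\EndFor
\State \Return $M=\bigcup_A M_A$
\end{algorithmic}
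\end{algorithm}

\begin{lemma}[Pairing along paths]\label{lem:pair}
Let $H$ be a connected multigraph on a balanced set $A$ with
$|H\cap\delta(S)|\ge\Delta(S)$ for all $S\subseteq A$. Then $A$ has a perfect
matching $M_A$ with $|M_A\cap\delta(T)|\le|H\cap\delta(T)|$ for all $T$.
\end{lemma}

\begin{proof}
It suffices to find a perfect matching whose pairs are joined by edge-disjoint
paths of $H$, since the path of a pair in $\delta(T)$ has an edge in $\delta(T)$.

In the bipartite case let $k=|A\cap L|=|A\cap R|$. Join a new vertex $s$ to each
vertex of $A\cap L$, and a new vertex $t$ to each vertex of $A\cap R$. For
$S\subseteq A$, the number of edges leaving $S\cup\{s\}$ is
\[
(k-|S\cap L|)+|S\cap R|+|H\cap\delta(S)|\ge k.
\]
Menger's theorem gives $k$ edge-disjoint $s$--$t$ paths. They use every edge at
$s$ and at $t$, so deleting $s$ and $t$ leaves the required paths.

In the general case, choose a perfect matching of $A$ and a path of $H$ for each
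pair so that the total length is minimum. Suppose a $u$--$v$ path and a
$u'$--$v'$ path share an edge, with the ends named so that both traverse it in
the same direction. Dropping the edge from both paths leaves a $u$--$u'$ walk and
a $v$--$v'$ walk of smaller total length, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that, with probability at least $1-N^{-2}$,
\begin{equation}\label{eq:sample}
\tfrac\rho2\,w_A(\delta(S))\le|H_A\cap\delta(S)|\le2\rho\,w_A(\delta(S))
\qquad\forall A\in\mathcal A,\ S\subseteq A.
\end{equation}
Fix $A$. By \eqref{eq:lower}, the weight of each cut of $w_A$ lies in
$[j/10,(j+1)/10)$ for some integer $j\ge1$. For a given $j$ there are at most
$N^{2j+2}\le N^{4j}$ such cuts, by Theorem~\ref{thm:count}. Each violates
\eqref{eq:sample} with probability at most $2e^{-\rho j/80}\le2N^{-8j}$. So $A$
fails with probability at most $2\sum_{j\ge1}N^{-4j}\le3N^{-4}$. A union bound
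over the at most $N/2$ parts proves the claim.

Assume \eqref{eq:sample}. Since $\rho\ge20$, \eqref{eq:lower} gives
$|H_A\cap\delta(S)|\ge\max\{1,\Delta(S)\}$ whenever
$\emptyset\ne S\subsetneq A$. Hence Lemma~\ref{lem:pair} applies to every part,
and $M$ is a perfect matching of $V$ by allowed pairs. For every $T\subseteq V$,
\[
|M\cap\delta(T)|\le\sum_{A}|H_A\cap\delta(T)|
\underset{\eqref{eq:sample}}{\le}2\rho\sum_{A}w_A(\delta(T))
\underset{\eqref{eq:upper}}{\le}8\rho\,x(\delta(T)).\qedhere
\]
\end{proof}

\begin{remark}[Running time]\label{rem:time}
For rational $x$, Algorithm~\ref{alg:main} runs in polynomial time and returns an
$8\rho$-thin matching with probability at least $1-N^{-2}$. Write $x$ once as a
convex combination of polynomially many perfect matchings \cite{GLS88};
Lemma~\ref{lem:delete} changes the matchings but not the coefficients. To find
$Q$, start from $Q=V$. While some distinct $u,v\in Q$ admit a cut of weight below
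$3/5$ separating $u$ from $(V\setminus Q)\cup\{v\}$, replace $Q$ by the side of
$u$. The atoms come from pairwise minimum cuts inside $Q$.
Lemma~\ref{lem:pair} needs one maximum flow, or a sequence of exchanges that each
shorten the paths.
\end{remark}

\begin{remark}[Thin trees give thin matchings]\label{rem:tree}
Suppose, as announced in \cite{Ope26}, that for a universal constant $C$ every
$k$-edge-connected multigraph has a spanning tree containing at most a $C/k$
fraction of each cut. Then the non-bipartite problem has an $80C$-thin solution.
Indeed, for a large integer $k$, taking $\lfloor20k\,w_A(e)\rfloor$ copies of each
pair $e$ gives a $k$-edge-connected multigraph on $A$, by \eqref{eq:lower}. It
therefore has a spanning tree that is $20C$-thin with respect to $w_A$. In the
general case $\Delta\le1$, so Lemma~\ref{lem:pair} applies to this tree, and
\eqref{eq:upper} finishes the argument.
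\end{remark}

\end{document}
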